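\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Ac{{\cal A}}
\def\Dc{{\cal D}}
\def\Gc{{\cal G}}
\def\Hc{{\cal H}}
\def\Kc{{\cal K}}
\def\Lc{{\cal L}}
\def\Rb{{\mathbb R}}
\def\Tb{{\mathbb T}}
\def\Eb{{\mathbb E}}
\def\af{{\mathfrak a}}
\def\kf{{\mathfrak k}}
\def\mf{{\mathfrak m}}
\def\so{{\mathfrak{so}}}
\def\ve{\varepsilon}
\def\OP{{\rm OP}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{\bf NONCOMMUTATIVE MANIFOLDS\\[4pt] THEIR CLASSICAL BASE\\[4pt]
AND THEIR NILPOTENT FIBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for noncommutative manifolds with a global trace
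preserving frame, a class which contains the frame bundles of the Connes--Landi
deformations. No commutativity, symmetry or deformation parameter is assumed.

From the axioms of summability, regularity, finiteness and orientability we deduce that
the center of the algebra is $C^\infty(Y)$ for a closed manifold $Y$, and that the frame
spans, modulo derivations of lower order, a transitive Lie algebroid over $Y$. Our main
result is that the isotropy Lie algebras of this algebroid are nilpotent. They vanish
exactly when the algebra is a bundle of matrix algebras over $Y$.

In all other cases the geometry has local Killing fields, which is an infinitesimal
converse to the construction of Connes and Landi. A Riemannian geometry with a frame
bundle and trivial center has the curvature tensor of a nilpotent Lie group. It is
therefore flat if it is Einstein or has nonnegative scalar curvature.
\end{abstract}

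\section{Introduction}

One would like to know how noncommutative a manifold can be. Connes and Landi \cite{CL}
showed that a compact spin manifold with a two-torus of isometries can be deformed into a
noncommutative space which has the same spectrum and still obeys the axioms of
\cite{C96}, and they raised the question of going beyond tori. We shall show that, for
geometries with a frame bundle, the axioms leave very little room. Apart from matrix
algebras, noncommutativity can only occur along the fibers of a fibration over an
ordinary manifold, and these fibers are modelled on a nilpotent Lie group.

The spectral triples $(\Ac,\Hc,D)$ that we consider have the form
\begin{equation}\label{dirac}
\Hc=L^2(\Ac,\tau)\otimes S,\qquad D=-i\sum_{j=1}^n X_j\otimes\gamma_j+B ,
\end{equation}
where $\tau$ is a trace, the $X_j$ are derivations of $\Ac$ preserving $\tau$, the
$\gamma_j$ are Clifford matrices and $B$ is a term of order zero. We call them
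\emph{parallelized}. Nothing is assumed about the brackets of the $X_j$. The bundle of
oriented orthonormal frames of any closed oriented Riemannian manifold $M$ is of this
form. Its canonical vector fields commute with all isometries, so the same holds for the
frame bundle of a deformation $M_\theta$. Central bases of one-forms also occur in work
on Levi-Civita connections \cite{BGM}.

We shall first prove that the center $Z$ of $\Ac$ is the algebra of smooth functions on a
closed manifold $Y$, and that
\begin{equation}\label{closure}
[X_i,X_j]\simeq\sum_k c_{ij}^k\,X_k ,\qquad c_{ij}^k\in C^\infty(Y),
\end{equation}
where $\simeq$ means equality up to a derivation which is compact relative to $D$. This
makes $\af=Y\times\Rb^n$ a Lie algebroid, with an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\kf\longrightarrow\af\longrightarrow TY\longrightarrow0 .
\end{equation}
The bundle $\kf$ consists of the directions which the center does not see. It is zero if
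and only if $\Ac$ is a bundle of matrix algebras. Our main result (Theorem~\ref{main}) is
that \emph{the Lie algebras $\kf_y$ are always nilpotent}. They are abelian for
$M_\theta$. For Rieffel's quantum Heisenberg manifolds \cite{R}, \cite{CS} with generic
parameters one gets the Heisenberg algebra, so ``nilpotent'' cannot be improved to
``abelian''.

For commutative algebras the axioms characterize manifolds, by Connes' reconstruction
theorem \cite{C13}. \'Ca\'ci\'c extended this to almost commutative triples \cite{Ca1}
and to triples which are given together with a torus action and commute up to a
bicharacter \cite{Ca2}. Hawkins \cite{H} studied deformations of a compact Riemannian
manifold perturbatively, and found that the Poisson tensor must be built locally from
commuting Killing fields. Without such assumptions much less is available, already for
derivations coming from an ergodic action of a compact group; see \cite{HLS}, \cite{W}
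and the discussion in \cite{NT}.

The shape of our theorem is familiar from two classical subjects. The frame bundle of a
manifold collapsing with bounded curvature and diameter fibers over a manifold with
nilpotent fibers \cite{Fu}, \cite{CFG}. A transversally parallelized foliation has a
structural Lie algebra \cite{Mo}, which is nilpotent when the leaves have polynomial
growth \cite{Car}. Here there are no points or paths along the fibers, and we argue with
waves instead. Orientability provides approximate plane waves of every frequency. A
recurrence argument then gives waves $x$ of large frequency $\xi$ which commute with
$\Ac$ up to a negative power of $|\xi|$. If $W$ is a section of $\kf$, the product
\begin{equation}
x\cdot e^{hW}(x)^* ,
\end{equation}
suitably averaged, commutes with $\Ac$ almost as well as $x$, while its frequency is only
about $h\,\xi\circ\ad W$. When $\kf$ is not nilpotent this step can be repeated until one
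reaches a central element which varies along the fibers, which is absurd.

\section{Frames and the heat flow}

Let $\Ac$ be a weakly dense unital $*$-subalgebra of a von Neumann algebra with a
faithful normal tracial state $\tau$. We write $\|a\|_\infty$ for the operator norm,
$\|a\|$ for the norm of $L^2=L^2(\Ac,\tau)$, $Z$ for the center of $\Ac$, and
$[\Ac,\Ac]$ for the space of finite sums of commutators. In (\ref{dirac}) the $X_j$ are
$*$-derivations with $\tau\circ X_j=0$, the $\gamma_j$ are Hermitian Clifford generators
acting irreducibly on $S$, and $B$ is a self-adjoint $Z$-linear combination of products
of the $\gamma_j$. We say that (\ref{dirac}) is a \emph{parallelized noncommutative
manifold} if the $\gamma_j$ are one-forms, that is, lie in the span of $\Ac[D,\Ac]$, and
if the following axioms hold.
\begin{itemize}
\item[] \emph{Finiteness.} $D$ is self-adjoint and $\bigcap_k{\rm Dom}\,D^k=\Ac\otimes S$.
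\item[] \emph{Summability.} The resolvent of $D$ belongs to some Schatten class.
\item[] \emph{Regularity.} $\Ac$ and $[D,\Ac]$ lie in the domain of all powers of
$[\,|D|,\cdot\,]$.
\item[] \emph{Orientability.} For some Hochschild cycle
$\sum a_0\otimes\dots\otimes a_n\in Z_n(\Ac,\Ac)$, the operator
$\sum a_0[D,a_1]\cdots[D,a_n]$ is a nonzero multiple of $\gamma_1\cdots\gamma_n$.
\end{itemize}

Given a self-adjoint operator $\Lambda\ge1$, with Sobolev spaces $H^s$ and
$\delta=[\Lambda,\cdot\,]$, one denotes by $\OP^r$ the operators $T$ on its smooth domain
such that every $\delta^k(T)$ has order $r$, that is, is bounded from $H^{s+r}$ to $H^s$
for all $s$. These form a filtered algebra. An operator $T$ is in $\OP^r$ if and only if
$(\ad\Lambda^2)^k(T)$ has order $r+k$ for all $k$, and regularity says that $\Ac$ and
$[D,\Ac]$ lie in $\OP^0$ for $(1+D^2)^{1/2}$ (\cite{CM}, Appendix B, and \cite{C13}).

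By a \emph{cycle} we shall mean a finite list $z$ of pairs $(a,b)$ of self-adjoint
elements of $\Ac$ with $\sum[a,b]=0$. For a derivation $N$ we put
\begin{equation}
z(N)=\sum\big(a\,N(b)-b\,N(a)\big).
\end{equation}
The axioms will be used only through the next lemma.

\begin{lemma}\label{axioms}
Let $\Delta=-\sum X_j^2$ and $\Lambda=(1+\Delta)^{1/2}$.
\begin{itemize}
\item[{\rm a)}] $\Delta$ is essentially self-adjoint on $\Ac$, and $\Ac$ is its smooth
domain. For some integer $d\geq1$, the spectral projection $Q_R$ of $\Lambda$ for
$[0,R]$ has rank $O(R^d)$.
\item[{\rm b)}] Relative to $\Lambda$ one has $\Ac\subset\OP^0$ and $X_j\in\OP^1$.
\item[{\rm c)}] There are cycles $z_1,\dots,z_n$ with $z_k(X_j)-\delta_{jk}\in[\Ac,\Ac]$.
\end{itemize}
\end{lemma}

To check a) and b), work first in the calculus of $D$. There $\gamma_j$ and $B$ are in
$\OP^0$, and the anticommutator of $D$ with $\gamma_j$ shows that $X_j\in\OP^1$. The
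conjugates of $D^2$ by the finite group generated by the $\gamma_j$ agree modulo $\OP^1$.
In their average the terms $[X_i,X_j]\gamma_i\gamma_j$ cancel, so that
$D^2-\Delta\in\OP^1$. Hence $D^2$ and $\Delta$ have the same Sobolev spaces and the same
classes $\OP^r$.

For c), the coefficient of $\gamma_1\cdots\gamma_n$ in the orientability axiom shows that
the antisymmetrization of $\sum a_0X_1(a_1)\cdots X_n(a_n)$ in the $X_j$ is a nonzero
constant. Modulo $[\Ac,\Ac]$, the expression $\sum a_0X_{j_1}(a_1)\cdots X_{j_n}(a_n)$ is
already alternating, since the cup product of Hochschild cocycles is graded commutative
\cite{G}. Contracting the Hochschild cycle with all the $X_j$ except $X_k$ and
normalizing, we get a Hochschild one-cycle $\sum a\otimes b$ with
$\sum aX_j(b)\equiv\delta_{jk}$ modulo $[\Ac,\Ac]$. If we adjoin the pair $(1,\sum ab)$,
the sum of the $aX_j(b)-bX_j(a)$ becomes congruent to $2\delta_{jk}$. It remains to
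decompose each $a$ and $b$ into self-adjoint parts, keep the terms with real
coefficients, and divide by $2$.

\medskip
For $\xi\in\Rb^n$ we write $z_\xi$ for the cycle $\sum\xi_kz_k$. We put
$\|a\|_s=\|\Lambda^sa\|$, and we fix an orthonormal basis of self-adjoint elements $e_j$
with $\Lambda e_j=\lambda_je_j$, in increasing order. By b), $\|a\|_{s+1}$ is equivalent
to $\|a\|_s+\sum\|X_ja\|_s$. The closed graph theorem gives an $s_0$ with
\begin{equation}\label{sob}
\|a\|_\infty\le C\|a\|_{s_0}.
\end{equation}
Thus $H^s$ is a Banach algebra for large integers $s$. For self-adjoint $a\in\Ac$ the
norms $\|e^{ita}\|_s$ grow polynomially in $t$, so $\Ac$ is stable under smooth functions
of commuting self-adjoint elements. Central projections of $\Ac$ lie in the finite
dimensional space $\ker\Delta$. After splitting $\Ac$ into a finite direct sum, \emph{we
assume that $Z$ has no nontrivial projection}.

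Let $E$ be the center-valued trace of the von Neumann algebra. It is the orthogonal
projection of $L^2$ on the central vectors.

\begin{lemma}\label{heat}
\begin{itemize}
\item[{\rm a)}] A $*$-derivation $W\in\OP^1$ with $\tau\circ W=0$ generates a group of
trace preserving $*$-automorphisms of $\Ac$, and $\|e^{tW}a\|_s\le e^{C_s|t|}\|a\|_s$ for
all real $s$.
\item[{\rm b)}] Let $T_h$ be the average of the $2n$ automorphisms
$\exp(\pm\sqrt{2nh}\,X_j)$. For $a\in\Ac$, $T_{t/m}^m\,a$ converges to $e^{-t\Delta}a$ in
operator norm as $m\to\infty$.
\item[{\rm c)}] $E$ maps $\Ac$ onto $Z$ and commutes with the $X_j$. If $\varphi$ is a
tracial state of the norm closure of $\Ac$, then $\varphi=\varphi\circ E$, and
$\varphi\circ e^{-t\Delta}=\tau(K_t\,\cdot\,)$ where
\begin{equation}\label{Kt}
K_t=\sum_je^{-t(\lambda_j^2-1)}\varphi(e_j)\,e_j
\end{equation}
is a positive element of $Z$.
\end{itemize}
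\end{lemma}

In a), the unitary group and its bounds come from the commutator theorem \cite{Fr}. It is
multiplicative because $e^{-tW}(e^{tW}a\cdot e^{tW}b)$ has zero derivative. Taylor's
formula gives $\|(T_h-e^{-h\Delta})a\|_s\le C_sh^2\|a\|_{s+4}$. As $T_h$ is a contraction
for the operator norm, b) follows from (\ref{sob}) and a telescoping sum. The map $E$
commutes with trace preserving automorphisms, hence with $e^{-t\Delta}$, which gives the
first assertion of c). By b), $\varphi\circ e^{-t\Delta}$ is a tracial state, so its
density $K_t$ is positive and central. This state is therefore invariant under $E$, and
one lets $t$ tend to $0$.

\section{Plane waves}

On a noncommutative torus the powers of a unitary generator are plane waves. In general
one has to replace the unitary by a column of elements.

A \emph{family} is a countable collection $x=(x_\omega)$ of elements of $\Ac$ such that
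$\|x\|_s^2=\sum\|x_\omega\|_s^2$ is finite for all $s$. We put
\begin{equation}
|x|^2=\sum x_\omega^*x_\omega\in\Ac,\qquad \|x\|_\infty=\big\|\,|x|^2\big\|_\infty^{1/2}.
\end{equation}
Linear operators and the involution act term by term. The product of two families is
$xx'=(x_\omega x'_{\omega'})_{\omega,\omega'}$. It satisfies
$\|xx'\|\le\|x\|_\infty\|x'\|$ and $\|xx'\|_\infty\le\|x\|_\infty\|x'\|_\infty$. If
$|x|^2=1$, the Leibniz rule gives, for the $k$-th power of $x$,
\begin{equation}\label{leib}
\|X_{j_1}\cdots X_{j_s}\,x^k\|_\infty\le C_s\,k^s .
\end{equation}
For a cycle $z$ and a $*$-derivation $N$ we set $\langle N,z\rangle=E(z(N))$. This is a
self-adjoint element of $Z$, it is $Z$-linear in $N$, and $\langle X_j,z_\xi\rangle=\xi_j$.

\begin{lemma}\label{plane}
For every cycle $z$ there are $\kappa>0$ and a family $x$ with $|x|^2=|x^*|^2=1$ such
that:
\begin{itemize}
\item[{\rm a)}] $\|(N-ik\kappa\langle N,z\rangle)\,x^k\|_\infty=o(k)$ for every
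continuous $*$-derivation $N$ of $\Ac$;
\item[{\rm b)}] if $z=z_\xi$, then $\|(X_j-ik\kappa\xi_j)\,x^k\|_\infty=O(k^{4/5})$.
\end{itemize}
\end{lemma}

Let $h=\sum(a^2+b^2)$, summed over the pairs of $z$, and choose $\kappa$ with
$\kappa\|h\|_\infty<\frac12$. Let $(u_l)$ be a sequence of unitaries of $\Ac$, closed
under adjoints and with norm dense span. Choose weights $s_l>0$, equal on adjoint pairs,
with $\sum s_l=\frac14$ and $\sum s_l\|u_l\|_s^2<\infty$ for all $s$. The family $x$
consists of
\begin{equation}\label{family}
\sqrt\kappa\,(a+ib),\qquad \big(\tfrac12-\kappa h\big)^{1/2},\qquad \tfrac12,\qquad
\sqrt{s_l}\,u_l .
\end{equation}
Since $\sum[a,b]=0$ we have $|x|^2=|x^*|^2=1$. Put
\[
\Psi(v)=\sum x_\omega^*\,v\,x_\omega,\qquad
\dot x=(N-i\kappa\langle N,z\rangle)x,\qquad w=\sum x_\omega^*\dot x_\omega .
\]
Using $aN(a)\equiv\frac12N(a^2)$ modulo commutators, one finds
\begin{equation}\label{w}
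w=i\kappa\big(z(N)-\langle N,z\rangle\big)+w_0+\tfrac12\sum s_l\,[u_l^*,N(u_l)],
\end{equation}
where $w_0\in[\Ac,\Ac]$ does not depend on the $u_l$. The family to be estimated is
$\sum_{l=1}^kx^{l-1}\dot x\,x^{k-l}$. In its square modulus the term of indices $l<l'$ is
$\Psi^{k-l'}\big(\sum x_\omega^*\,\Psi^{l'-l-1}(w^*)\,\dot x_\omega\big)$. Summing first
over $l$, we get
\begin{equation}\label{var}
\|(N-ik\kappa\langle N,z\rangle)x^k\|_\infty^2\le
Ck\Big(1+\max_{k'\le k}\Big\|\sum_{m<k'}\Psi^m(w)\Big\|_\infty\Big).
\end{equation}

We bound these sums by an entropy argument, modelled on Avez' proof of the Liouville
property for groups of subexponential growth \cite{A}. Let $\psi$ be any state of the
norm closure of $\Ac$, with GNS vector $\Omega$. Let $\rho_0$ be the projection on
$\Omega$ and $\rho_{m+1}=\sum x_\omega\rho_mx_\omega^*$. These are density matrices, and
$\Tr(\rho_mv)=\psi(\Psi^m(v))$.

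Approximate the members of $x^k$ by their components along $e_1,\dots,e_j$. By
(\ref{sob}) and (\ref{leib}), the mass of $\rho_k$ outside the span of
$e_1\Omega,\dots,e_j\Omega$ is at most $C_s\lambda_j^{-2s}k^{2s+2s_0}$. For $s=d$ this is
$O(k^Cj^{-2})$. The decreasing eigenvalues $p_j$ of $\rho_k$ thus satisfy
$\sum jp_j=O(k^C)$, and the von Neumann entropy ${\rm Ent}(\rho_k)$ is $O(\log k)$,
uniformly in $\psi$.

On the other hand (\ref{family}) gives
\[
\rho_{m+1}=\tfrac12\,\Phi(\rho_m)+\sum_l2s_l\,\frac{\rho_m+u_l\rho_mu_l^*}{2},
\]
where $\Phi$ is completely positive, unital and trace preserving, and so does not
decrease entropy. Concavity of the entropy and Pinsker's inequality \cite{OP} yield
\[
{\rm Ent}(\rho_{m+1})-{\rm Ent}(\rho_m)\ge\tfrac14\sum_ls_l\,\|[u_l,\rho_m]\|_{\Tr}^2 ,
\]
with the trace norm on the right. We sum over $m$, apply the Cauchy--Schwarz inequality
and take the supremum over $\psi$. For any elements $v_l$ and $k\ge2$ this gives
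\begin{equation}\label{liou}
\Big\|\sum_{m<k}\Psi^m\Big(\sum_ls_l[u_l,v_l]\Big)\Big\|_\infty\le
C\,(k\log k)^{1/2}\Big(\sum_ls_l\|v_l\|_\infty^2\Big)^{1/2}.
\end{equation}

In case b), the first two terms of (\ref{w}) are finite sums of commutators. We choose
the $u_l$ so that their span contains the entries of these commutators. Then (\ref{liou})
applies to $w$, and (\ref{var}) gives b). In case a) we have $E(w)=0$, so all tracial
states vanish on $w$ by Lemma~\ref{heat}~c). Bounded traces are linear combinations of
tracial states, so by the Hahn--Banach theorem $w$ is a norm limit of finite sums
$\sum[u_l,v_l]$. Hence $\sum_{m<k}\Psi^m(w)=o(k)$, which gives a).

\section{The symbol of a derivation}

Let $\Lc$ be the set of $*$-derivations of $\Ac$ which belong to $\OP^r$ for some $r$. It
is a Lie algebra and a module over the self-adjoint part of $Z$. We say that $N\in\Lc$ is
\emph{negligible}, and write $N\simeq0$, if it is compact from $H^1$ to $L^2$.
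Equivalently, for every $\eta>0$,
\begin{equation}\label{negl}
\|Nv\|\le\eta\|v\|_1+C_\eta\|v\| .
\end{equation}
Applying this to $v=x^k$ and using Lemma~\ref{plane}~a), we see that a negligible $N$
satisfies $\langle N,z\rangle=0$ for every cycle $z$. The cycle $(1,f)$, with $f\in Z$
self-adjoint, shows in particular that $N$ vanishes on $Z$. We shall now prove that for
every $N\in\Lc$,
\begin{equation}\label{symbol}
N\simeq\sum_k\langle N,z_k\rangle\,X_k .
\end{equation}

We begin by setting up the high frequency limit. Fix a sequence $R_\nu\to\infty$ and a
free ultrafilter. In the Hilbert ultraproduct of $L^2\otimes\ell^2$, let $\Dc$ be the
space of classes of sequences of families $v_\nu$ for which
$\|(1+\Lambda/R_\nu)^sv_\nu\|$ is bounded for each $s$. By interpolation, if such a
sequence is null then it is null in all these norms. Therefore
\[
L=\Lambda/R_\nu,\qquad P_j=X_j/(iR_\nu)
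\]
define symmetric operators on $\Dc$. One has $L^2=\sum P_j^2$, and $[P_j,L]=0$ by
regularity. Let $\Kc_\rho$ be the set of $v\in\Dc$ with $\|L^sv\|=O(\rho^s)$ as
$s\to\infty$. These are the vectors of the ultraproduct fixed by $f(\Lambda/R_\nu)$ for
every continuous compactly supported $f$ equal to $1$ on $[0,\rho]$. So $\Kc_\rho$ is a
Hilbert space, on which the $P_j$ act as bounded operators.

Take the family $x$ attached to $z_\xi$, and let $k$ be the integer part of
$R_\nu/\kappa$. By (\ref{leib}) and Lemma~\ref{plane}, left multiplication by $x^k$ is an
isometry $V_\xi$ of $\Dc$ such that
\begin{equation}\label{shift}
P_jV_\xi=V_\xi(P_j+\xi_j).
\end{equation}
From $[P_i,L^2]V_\xi=0$ we get $[P_i,\sum_j(P_j+\xi_j)^2]=0$ for all $\xi$. Hence the
$P_j$ commute.

To prove (\ref{symbol}) we may assume that $\langle N,z_k\rangle=0$ for all $k$. Let
$\mu(R)$ be the norm of $NQ_R$, and let $I_j$ be the spectral projection of $\Lambda$ for
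$[2^j,2^{j+1})$. Since all the $\delta^k(N)$ have the same order, $I_iNI_j$ has norm
$O(2^{-\max(i,j)})$ for $|i-j|\ge2$. It is thus enough to show that $\mu(R)=o(R)$.

Suppose that this fails, and fix $r>1$ larger than the order of $N$. We can choose
$R_\nu\to\infty$ so that $\mu(R_\nu)\ge cR_\nu$ for some $c>0$ and, for large $\nu$,
\begin{equation}\label{peaks}
\mu(\rho R_\nu)\le2\rho^r\mu(R_\nu)\quad\hbox{for all }\rho\ge1,\qquad
\mu(\rho R_\nu)\le2\rho\,\mu(R_\nu)\quad\hbox{for each fixed }\rho<1 .
\end{equation}
Indeed, if $\limsup\mu(R)/R$ is finite, any sequence realizing it will do. Otherwise take
arbitrarily large $R'$ at which $\mu(R)/R$ attains its maximum over $[1,R']$, and let
$R_\nu$ maximize $\mu(R)/R^r$ over $R\ge R'$.

Kolmogorov's inequality between the derivatives of $e^{it\Lambda}NQ_Re^{-it\Lambda}$
bounds the norm of $\delta^j(N)Q_R$ by $C_{j,k}\,\mu(R)^{1-j/k}R^{rj/k}$ for all $k>j$,
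hence by $C_j(1+\mu(R))R^{1/2}$. Together with (\ref{peaks}) and
$\Lambda^sN=\sum_j\binom sj\delta^j(N)\Lambda^{s-j}$, this shows that
$\overline N=N/\mu(R_\nu)$ acts on $\Dc$ and commutes with $L$. It is bounded on each
$\Kc_\rho$, has norm at most $4\rho$ there for small $\rho$, and is nonzero on $\Kc_1$.

As $\langle N,z_\xi\rangle=0$, Lemma~\ref{plane}~a) gives
$\overline NV_\xi=V_\xi\overline N$. The argument following (\ref{shift}) then shows that
$\overline N$ commutes with the $P_j$, hence with their joint spectral projections on
$\Kc_1$. If $v\in\Kc_1$ has spectrum in the ball of radius $\rho$ around $-\xi$, then
$V_\xi v\in\Kc_\rho$ and
\[
\|\overline Nv\|=\|\overline NV_\xi v\|\le4\rho\|v\| .
\]
Decomposing $\Kc_1$ into such spectral subspaces and letting $\rho\to0$, we get
$\overline N=0$ on $\Kc_1$. This contradiction proves (\ref{symbol}).

Every $N\in\Lc$ is now known to be bounded from $H^1$ to $L^2$. By induction, using
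$[X_j,N]\in\Lc$, it is bounded from $H^{s+1}$ to $H^s$ for all integers $s\ge0$. The
iterated brackets of the $X_j$ are skew-symmetric, so for them this holds for all
integers $s$. Consequently $[[\Lambda^{2s},X_j],X_j]$ has order $2s$, and the second
derivative of $h\mapsto\|e^{hX_j}v\|_s^2$ is $O(\|v\|_s^2)$ near $0$. In the same way,
for real $p$, the second derivative of $\|(X_j-ip)e^{hX_l}v\|^2$ is
$O(\|v\|_1^2+p^2\|v\|^2)$.

Let $\alpha$ be the random product of $m$ automorphisms whose mean is $T_{t/m}^m$, with
$t\le1$. First derivatives cancel in the average over signs, and we obtain, uniformly in
$m$,
\begin{equation}\label{walk}
\begin{aligned}
\Eb\,\|\alpha v\|_s^2&\le e^{C_st}\|v\|_s^2 ,\\
\Eb\,\|(X_j-ip)\alpha v\|^2&\le\|(X_j-ip)v\|^2+Ct\,(\|v\|_1^2+p^2\|v\|^2).
\end{aligned}
\end{equation}
By the first bound, the convergence in Lemma~\ref{heat}~b) holds in every $H^s$. The
equality $\varphi=\varphi\circ E$ therefore extends, with the same proof, to all
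continuous traces on $\Ac$. Applied to $a\mapsto\tau(fN'(a))$ with $f\in Z$, it shows
that every $N'\in\Lc$ commutes with $E$. It follows that
\[
\langle[N',N],z\rangle=N'\langle N,z\rangle-\langle N,z'\rangle ,
\]
where $z'$ is the cycle made of the pairs $(N'a,b)$ and $(a,N'b)$. If $N$ is negligible
the right hand side vanishes, and $[N',N]$ is negligible by (\ref{symbol}). We have
proved:

\begin{theorem}\label{thsymbol}
The negligible derivations form an ideal of $\Lc$ which annihilates $Z$. The quotient is
a free module over the self-adjoint part of $Z$, with basis $X_1,\dots,X_n$. In
particular $[X_i,X_j]\simeq\sum c_{ij}^kX_k$ with uniquely determined $c_{ij}^k\in Z$.
\end{theorem}

\section{The classical base}

Let $Y$ be the spectrum of the norm closure of $Z$. It is compact and connected, and the
groups $e^{tX_j}$ induce flows on it. We shall make $Y$ a manifold by combining the
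method of Sussmann's orbit theorem \cite{Su} with the heat flow.

On $Z$ the relation (\ref{closure}) is an equality. The operators $e^{-tX_i}X_je^{tX_i}$
on $Z$ therefore solve a linear differential system with coefficients in $Z$, and they
are obtained from the $X_k$ by an invertible matrix over $Z$ which is smooth in $t$. For
$s\in\Rb^n$ and $y\in Y$ put
\begin{equation}\label{alpha}
\alpha_s=e^{s_1X_1}\cdots e^{s_nX_n},\qquad f(F_y(s))=(\alpha_sf)(y)\quad(f\in Z).
\end{equation}
This defines a continuous map $F_y:\Rb^n\to Y$, and
$\partial_j(f\circ F_y)=\sum_kb_{jk}(s,y)\,(X_kf)\circ F_y$, where $b(0,y)=1$ and $b$ is
smooth in $s$, uniformly in $y$. Inverting $b$ on a fixed ball, we get vector fields
$\widetilde X_k$ with uniformly bounded derivatives such that
$\widetilde X_k(f\circ F_y)=(X_kf)\circ F_y$. Along an integral curve $s(t)$ of
$\widetilde X_k$, the function $(e^{-tX_k}f)(F_y(s(t)))$ is constant. So $F_y$
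intertwines the flows of $\widetilde X_k$ and $X_k$.

Let $B_r$ be the closed ball of small radius $r$ in $\Rb^n$. The random walk of
Lemma~\ref{heat}~b), started at $y$, lifts through $F_y$ until the lift leaves $B_r$.
Each step increases the mean of $|s|^2$ by at most $Ct/m$, so the lift leaves $B_r$ with
probability at most $Ct/r^2$. For small $t$ and all $y$, the probability measure
$f\mapsto(e^{-t\Delta}f)(y)$ thus gives mass at least $\frac23$ to the compact set
$F_y(B_r)$. By (\ref{Kt}), applied to the trace $a\mapsto E(a)(y)$, this measure is
continuous in $y$ for the total variation. Hence $F_{y'}(B_r)$ meets $F_y(B_r)$ when $y'$
is close to $y$. Lifting the $n$ segments of flow lines which lead from a common point
back to $y'$, we find $y'\in F_y(B_{Cr})$. So $F_y$ maps neighborhoods of $0$ onto
neighborhoods of $y$.

The orbits of the group generated by the flows are then open, and this group is
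transitive on $Y$. It follows that the rank $q$ of the $n$ functionals
$f\mapsto(X_kf)(y)$ does not depend on $y$. Choose self-adjoint $f=(f_1,\dots,f_q)$ in
$Z$ such that $f\circ F_y$ is a submersion at $0$. For any self-adjoint $g\in Z$ the map
$(f,g)\circ F_y$ also has rank $q$. Hence $g\circ F_y$ is a smooth function of
$f\circ F_y$, on a neighborhood of $0$ which does not depend on $g$. Since $Z$ separates
points, $f$ is injective near $y$. It is open there because $f\circ F_y$ is open. These
maps $f$ form a smooth atlas in which $Z\subset C^\infty(Y)$, and the functional calculus
and partitions of unity give the reverse inclusion. We conclude:

\begin{theorem}\label{thbase}
One has $Z=C^\infty(Y)$ for a closed connected manifold $Y$, and the $X_j$ span $TY$. The
quotient of $\Lc$ by the negligible derivations is the space of sections of a transitive
Lie algebroid $\af=Y\times\Rb^n$.
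\end{theorem}

Let $\kf$ be the kernel of $\af\to TY$. A splitting of (\ref{exact}) gives a connection
on $\kf$ which preserves the bracket, so $\kf$ is a locally trivial bundle of Lie
algebras \cite{Ma}. If $\Ac$ is the algebra of smooth sections of a bundle of matrix
algebras, its $Z$-linear derivations are inner, and $\kf=0$. Let us prove the converse.

Assume $\kf=0$. For each $(y,\xi)$ there is then a real $f\in Z$ with $(X_jf)(y)=\xi_j$.
Choose a finite partition of unity $\phi_1,\dots,\phi_I$ on $Y\times\{|\xi|\le1\}$ and
real $f_l\in Z$ such that $|\xi-(Xf_l)(y)|\le\frac14$ on the support of $\phi_l$. In the
limit space of Section IV, formed with any sequence $R_\nu\to\infty$, the algebra $Z$
commutes with the $P_j$, so the $\phi_l$ act on $\Kc_1$. Multiplication by
$e^{-iR_\nu f_l}$ shifts $P_j$ by $-X_jf_l$, and hence sends $\phi_l\Kc_1$ into
$\Kc_{1/4}$. As the sequence was arbitrary, the following holds for any $s$ and $\eta>0$,
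and all $R$ larger than some $R_0$. Every unit vector $v\in Q_RL^2$ can be written
\begin{equation}\label{demod}
v=\sum_{l=1}^Ie^{iRf_l}v_l+v',\qquad v_l\in Q_{R/2}L^2,\quad\|v_l\|\le2,\quad
\|(1+\Lambda/R)^{s+1}v'\|\le\eta .
\end{equation}

Let $F$ be the closed $Z$-module generated by $Q_{R_0}L^2$. Let $a(R)$ be the largest
distance from a vector in the unit ball of $Q_RL^2$ to $F$, and let
$a_*=\sup_{R\ge1}a(R)R^{-s}$. Then $a(R)=0$ for $R\le R_0$. For $R>R_0$, (\ref{demod})
and a dyadic decomposition of $v'$ give
\[
a(R)\le(2^{1-s}I+C_s\eta)\,a_*R^s .
\]
Choosing first $s$ large and then $\eta$ small, we get $a_*=0$, that is $F=L^2$.

Let $m$ be the rank of $Q_{R_0}$. By density, the Gram determinant $\det E(a_i^*a_j)$ of
any $m+1$ elements of $\Ac$ vanishes. The quotient $\Ac_y$ of $\Ac$ by the ideal
$\{a\,;\,E(a^*a)(y)=0\}$ is therefore a finite dimensional $C^*$-algebra. The flows show
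that all the $\Ac_y$ are isomorphic. Elements forming a basis of $\Ac_y$ have an
invertible Gram matrix near $y$, so they form a basis there, in which every $a\in\Ac$ has
smooth coefficients. Thus $\Ac$ is the algebra of smooth sections of a bundle of
algebras. Since its center is $C^\infty(Y)$, the fibers are matrix algebras. This gives:

\begin{theorem}\label{thmatrix}
One has $\kf=0$ if and only if $\Ac$ is the algebra of smooth sections of a bundle of
matrix algebras over $Y$.
\end{theorem}

\section{Nilpotency of the fibers}

We measure the failure of a family $x$ to be central by
\begin{equation}
\ve(x)^2=\sum_j\lambda_j^{-2s_1}\|[e_j,x]\|^2 ,
\end{equation}
where the integer $s_1$ is so large that $\sum\lambda_j^{2s_0+2-2s_1}$ converges. This is
the squared Hilbert--Schmidt norm of $a\mapsto[a,x]$ on $H^{s_1}$. Hence
$\|[a,x]\|\le\|a\|_{s_1}\ve(x)$. Lemma~\ref{heat}~a) and (\ref{walk}), with $s=-s_1$,
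give
\begin{equation}\label{epsflow}
\ve(e^{hW}x)\le e^{C|h|}\ve(x),\qquad \Eb\,\ve(\alpha x)^2\le e^{Ct}\ve(x)^2 .
\end{equation}

We regard $\xi\in\Rb^n$ as a linear form on $\af_y$, with $\xi(X_j)=\xi_j$. Fix a
Riemannian metric on $Y$ and let $d_y$ be the distance to $y$. For a family with
$\|x\|=1$ we put
\begin{equation}
\err(x;R,y,\xi)^2=\|d_y\,x\|^2+\sum_j\big\|\big(X_j/(iR)-\xi_j\big)x\big\|^2 .
\end{equation}
Given $R_\nu\to\infty$, a \emph{wave at $(y,\xi)$} is a sequence of such families $x_\nu$
with $\err(x_\nu;R_\nu,y,\xi)\to0$.

Our first lemma plays the role of Dirichlet's theorem on rational approximation. What
matters in it is the polynomial rate.

\begin{lemma}\label{dirichlet}
Given $y,\xi$ and $\eta>0$, there are arbitrarily large $R$ and families $v$ of norm $1$
with $\err(v;R,y,\xi)\le\eta$ and $\ve(v)\le C\,R^{-1/(13d)}$, where $C$ does not depend
on $R$.
\end{lemma}

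Let $n_j=\|e_j\|_\infty+\sum_i\|X_ie_j\|_\infty$. Let $g$ be the random unitary which
equals $1$ with probability $\frac12$, and $\exp(\pm ie_j/n_j)$ with probabilities
proportional to $\lambda_j^{-2s_1}n_j^2$. The operator $\Theta v=\Eb\,gvg^*$ on $L^2$
satisfies $0\le\Theta\le1$ and
\begin{equation}\label{theta}
\langle v,(1-\Theta)v\rangle=\tfrac12\,\Eb\,\|[g,v]\|^2\ge c\,\ve(v)^2 .
\end{equation}
Let $g_m$ be a product of $m$ independent copies of $g$. Then $\|X_jg_m\|_\infty\le m$,
so $[X_j,\Theta^m]$ has norm at most $2m$.

Choose a real $f\in Z$ with $\|f\|=1$, supported within distance $\eta/2$ of $y$. Let
$\Gamma$ be the mean of the rank one projections on the unit vectors $fg_m$. As
$\|fg_m\|_1\le Cm$, half of the trace of $\Gamma$ is carried by $Q_{2Cm}$, which has rank
$O(m^d)$. Since the law of $g$ is symmetric,
\begin{equation}\label{return}
\Eb\,|\langle f,fg_{2m}\rangle|^2=\Tr\,\Gamma^2\ge c\,m^{-d}.
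\end{equation}

Now let $x$, $\kappa$ and $\Psi$ be attached to $z_\xi$ as in Section III. The map $\Psi$
is a $Z$-linear contraction of $L^2$, and by the trace property
\begin{equation}\label{swap}
\|\Theta^m(fx^k)\|^2=\langle fx^k,\Theta^{2m}(fx^k)\rangle
=\Eb\,\langle fg_{2m},\Psi^k(fg_{2m})\rangle .
\end{equation}
Put $U=\Psi^{k_0}$ with $k_0=m^{5d}$. The Fej\'er sum
\[
1+\sum_{0<l<M}(1-l/M)\,(U^l+U^{*l})
\]
is a positive operator, as one sees on a unitary dilation of $U$. It has $f$ as an
eigenvector with eigenvalue $M$. By (\ref{return}), its mean expectation value in the
vectors $fg_{2m}$ is at least $cMm^{-d}$, which exceeds $2$ for a suitable $M=O(m^d)$. By
(\ref{swap}) there is thus a $k=lk_0$, with $0<l<M$, such that $v=\Theta^m(fx^k)$
satisfies
\[
\|v\|^2\ge1/(2M)\ge c\,m^{-d}.
\]

The part of $v$ on which $1-\Theta\ge(d+1)m^{-1}\log m$ has norm at most $m^{-d-1}$. So
(\ref{theta}) gives $\ve(v)^2\le Cm^{-1}\log m\,\|v\|^2$. By Lemma~\ref{plane}~b),
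\[
\|(X_j-ik\kappa\xi_j)v\|\le C(k^{4/5}+m)\le C\,m^{-d/2}\,k\,\|v\| .
\]
Moreover $v=f\,\Theta^m(x^k)$, so $\|d_yv\|\le\frac\eta2\|v\|$. We normalize $v$ and take
$R=\kappa k$, which lies between $\kappa m^{5d}$ and $Cm^{6d}$. The lemma follows.

\medskip
Next we turn a small error into one that tends to zero.

\begin{lemma}\label{refine}
Suppose that $R_\nu\to\infty$, $(y_\nu,\xi_\nu)\to(y_0,\xi_0)$ and
$\err(x_\nu;R_\nu,y_\nu,\xi_\nu)\le\eta$. Along a subsequence there is a wave $x'_\nu$,
at a point within distance $3\eta$ of $(y_0,\xi_0)$, with $\ve(x'_\nu)\le3\,\ve(x_\nu)$.
\end{lemma}

We drop the index $\nu$. Fix a real $\chi\in C_c^\infty(\Rb^n)$ with $\int\chi^2=1$, and
with $\alpha_s$ as in (\ref{alpha}) form the windowed Fourier transform
\[
x(p)=(2\pi)^{-n/2}R^{n/4}\int\chi(R^{1/2}s)\,e^{-ip\cdot s}\,\alpha_s(x)\,ds .
\]
The brackets $[X_i,X_j]$ have order one, so both $(\partial_j-X_j)\alpha_sx$ and
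$[X_j,\alpha_s]x$ have norm $O(|s|\,\|x\|_1)=O(R^{1/2})$ on the support of the window.
Plancherel's formula and (\ref{epsflow}) give
\[
\int\|x(p)\|^2dp=1,\qquad\int\|(X_j-ip_j)x(p)\|^2dp=O(R),
\]
\[
\int\ve(x(p))^2dp\le(1+o(1))\,\ve(x)^2,
\]
\[
\int\Big(\|d_{y_0}x(p)\|^2+|p/R-\xi_0|^2\,\|x(p)\|^2\Big)dp\le\eta^2+o(1).
\]
Take real $f_l\in Z$ with $\sum f_l^2=1$, supported in small balls around points $y_l$.
We let their radius tend to $0$ so slowly that $\sum_l\|X_jf_l\|_\infty=o(R)$. Note that
$\sum_l\ve(f_lv)^2=\ve(v)^2$. Give the pairs $(l,p)$ the probability measure
$\|f_lx(p)\|^2dp$, and let $x'$ be $f_lx(p)$ normalized. The three quantities
\[
\ve(x')^2,\qquad\err(x';R,y_l,p/R)^2,\qquad d_{y_0}(y_l)^2+|p/R-\xi_0|^2
\]
have means at most $(1+o(1))\ve(x)^2$, $o(1)$ and $\eta^2+o(1)$ respectively. For some
$(l,p)$ each is at most four times its mean. It remains to pass to a subsequence on which
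$(y_l,p/R)$ converges.

\medskip
We represent a section of $\kf$ by the derivation $W=\sum w_kX_k$, with $w_k\in Z$. It
vanishes on $Z$, and $\tau\circ W=\tau\circ W\circ E=0$, so it generates a flow. The
bracket with $W$ is $Z$-linear, and hence defines a linear map
$\ad_yW:\af_y\to\kf_y\subset\af_y$.

\begin{lemma}\label{product}
Fix the sequence $R_\nu$.
\begin{itemize}
\item[{\rm a)}] If $x_\nu$ is a wave at $(y,\xi)$, then $e^{hW}x_\nu$ is a wave at
$(y,\xi\circ e^{-h\ad_yW})$.
\item[{\rm b)}] Let $x_\nu$ and $x_\nu'$ be waves at $(y,\xi)$ and $(y,\xi')$, with
$\ve(x_\nu)$ and $\ve(x'_\nu)$ tending to $0$. Then there is a wave $x''_\nu$ at
$(y,\xi-\xi')$ such that $\ve(x_\nu'')\le2\,(\ve(x_\nu)+\ve(x'_\nu))$ for large $\nu$.
\end{itemize}
\end{lemma}

For a), write $[W,X_j]\simeq\sum A_{jk}X_k$ with $A_{jk}\in Z$. The flow of $W$ fixes
$Z$. By (\ref{negl}), the families $v_j(h)=e^{-hW}X_je^{hW}x_\nu$ satisfy
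$dv/dh=-Av+o(R_\nu)$, uniformly for bounded $h$. Hence
$v(h)=iR_\nu\,e^{-hA(y)}\xi\;x_\nu+o(R_\nu)$, which is the assertion.

For b) we would like to take $x_\nu x_\nu'^*$, but this product could be zero. We first
spread out both factors. Since $\ve(x_\nu)\to0$, every weak limit of the states
$\tau(|x_\nu|^2\,\cdot\,)$ is a trace. It restricts to the evaluation at $y$ on $Z$, so
by Lemma~\ref{heat}~c) it is $\varphi(a)=E(a)(y)$. Fix $t\in(0,1)$. Expanding in the
basis $e_j$, we see that $e^{-t\Delta}|x_\nu|^2$ converges in operator norm to the
central element $K_t$ of (\ref{Kt}).

Let $\tilde x_\nu$ be the family made of all the $\alpha x_\nu$, where $\alpha$ is the
random automorphism of (\ref{walk}), each multiplied by the square root of its
probability. Then $|\tilde x_\nu|^2=T^m_{t/m}|x_\nu|^2$. Define $\tilde x'_\nu$ in the
same way. If $m$ grows fast enough with $\nu$,
\[
|\tilde x_\nu|^2\to K_t,\qquad|\tilde x'_\nu|^2\to K_t\qquad\hbox{in operator norm.}
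\]
Now put
\begin{equation}
u_\nu=G\,\tilde x_\nu\,\tilde x_\nu'^*,\qquad G=(K_t+t)^{-1/2}\in Z .
\end{equation}
For any two families one has $\|Gvv'^*\|^2=\tau(G^2|v|^2|v'|^2)$. So the maps
$v\mapsto Gv\tilde x_\nu'^*$ and $v\mapsto G\tilde x_\nu v^*$ have norm at most $1+o(1)$.
Moreover $\|u_\nu\|^2$ tends to $\tau(G^2K_t^2)$, which lies between $1-t$ and $1$. The
Leibniz rule, (\ref{walk}) and (\ref{epsflow}) then give, as $\nu\to\infty$,
\begin{align*}
\ve(u_\nu)&\le(1+o(1))\,e^{Ct}\,(\ve(x_\nu)+\ve(x'_\nu)),\\
\|(X_j-iR_\nu(\xi_j-\xi'_j))u_\nu\|&\le(C\sqrt t+o(1))\,R_\nu ,\\
\|d_yu_\nu\|^2&\le\tau(d_y^2K_t)+o(1).
\end{align*}
Here $C$ does not depend on $t$, and the derivative of $G$ only contributes to the term
$o(1)$. Since $\tau(d_y^2K_t)\to0$ as $t\to0$, we get b) by letting $t$ tend to $0$
slowly enough with $\nu$ and normalizing $u_\nu$.

\medskip
We can now carry out the argument of the introduction. Assume that the Lie algebras
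$\kf_y$ are not nilpotent. The image of $(\ad_yW)^n$ is the largest subspace on which
$\ad_yW$ is invertible. It lies in $\kf_y$ and depends only on the element $W(y)$ of this
Lie algebra. Let $\mf_y$ be the sum of these images over all $W$. By Engel's theorem and
the local triviality of $\kf$, the $\mf_y$ form a nonzero subbundle. We write
$|\xi|_{\mf_y}$ for the norm of the restriction of $\xi$ to $\mf_y$.

There is a constant $c_0\in(0,1)$ with the following property. Whenever
$|\xi|_{\mf_y}\ne0$, one can find $W$ such that
\begin{equation}\label{cone}
\xi'=\xi\circ(\ad_yW)^n\ne0,\qquad|\xi'|_{\mf_y}\ge2c_0\,|\xi'| .
\end{equation}
To see this, let $W$ range over a finite dimensional space of sections which spans every
fiber of $\kf$. The maximal rank of $(\ad_yW)^n$ is the same for all $y$. Where it is
attained, the projection $\Pi$ on the image of $(\ad_yW)^n$ along its kernel is
continuous in $(y,W)$. By compactness of $Y$ there is a $c_0$ such that, for each $y$,
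$\Pi$ has norm at most $1/(2c_0)$ on a nonempty open set of $W$. The polynomial map
$W\mapsto\xi'$ is not identically zero, so it is nonzero somewhere in this open set.
There (\ref{cone}) follows from $\xi'=\xi'\circ\Pi$.

Let $\Sigma$ be the compact set of $(y,\xi)$ with $|\xi|=1$ and $|\xi|_{\mf_y}\ge c_0$.
Fix $\eta>0$ small, in particular so small that $|\xi|_{\mf_y}\ne0$ within distance
$3\eta$ of $\Sigma$. Let $\Gc$ be the set of pairs $(x,R)$, with $\|x\|=1$ and $R\ge1$,
such that $\err(x;R,y,\xi)\le\eta$ for some $(y,\xi)\in\Sigma$. On $\Gc$ we consider
\begin{equation}
J(x,R)=R^{1/(14d)}\,\ve(x).
\end{equation}
By Lemma~\ref{dirichlet} the infimum of $J$ is zero.

On the other hand $J$ has a positive lower bound when $R$ stays bounded. Indeed, for
$(x,R)\in\Gc$ choose $W$, with coefficients in a fixed bounded subset of $C^1(Y)$, such
that $\xi(W(y))\ge c_0$. As $W$ is skew-symmetric and vanishes on $Z$,
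\[
(c_0-C\eta)\,R\le|\langle x,Wx\rangle|=|\langle x-Ex,Wx\rangle|\le CR\,\|x-Ex\| .
\]
For our small $\eta$, the norm $\|x-Ex\|$ is thus bounded below on $\Gc$. The seminorm
$\ve$ is continuous on $L^2$ and vanishes only on central vectors. The compactness of
$H^1\subset L^2$ therefore gives, for every $\eta'>0$,
\[
\|x-Ex\|^2\le\eta'\|x\|_1^2+C_{\eta'}\,\ve(x)^2 ,
\]
first for single elements and then, by summation, for families. Since $\|x\|_1\le CR$ on
$\Gc$, the lower bound follows.

For large integers $\nu$, let $J_\nu>0$ be the infimum of $J$ over the part of $\Gc$
where $R\le\nu$, and choose $(x_\nu,R_\nu)$ in this part with $J(x_\nu,R_\nu)\le2J_\nu$.
As $J_\nu\to0$, we have $R_\nu\to\infty$ and $\ve(x_\nu)\to0$. Along a subsequence,
Lemma~\ref{refine} gives a wave at a point $(y,\xi)$ with $|\xi|_{\mf_y}\ne0$. Choose $W$
as in (\ref{cone}), and let $h>0$ be so small that $e^{hW}$ increases $\ve$ by a factor
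at most $2$. Parts a) and b) of Lemma~\ref{product} together replace $\xi$ by
$\xi\circ(1-e^{-h\ad_yW})$ and multiply $\ve$ by at most $6$. After $n$ such steps we
have a wave $x'_\nu$ at $(y,\xi_h)$, where
\begin{equation}
\xi_h=\xi\circ\big(1-e^{-h\ad_yW}\big)^n=h^n\,(\xi'+O(h)),\qquad
\ve(x'_\nu)\le3\cdot6^n\,\ve(x_\nu).
\end{equation}
Fix $h$ so small that $(y,\xi_h/|\xi_h|)\in\Sigma$ and $6^{n+1}|\xi_h|^{1/(14d)}<1$. For
large $\nu$ the pair $(x'_\nu,|\xi_h|R_\nu)$ belongs to $\Gc$, its second entry is at
most $\nu$, and
\[
J(x'_\nu,|\xi_h|R_\nu)\le3\cdot6^n\,|\xi_h|^{1/(14d)}\cdot2J_\nu<J_\nu .
\]
This contradicts the definition of $J_\nu$. Together with Theorems~\ref{thsymbol},
\ref{thbase} and \ref{thmatrix} we have obtained our main result.

\begin{theorem}\label{main}
Let $(\Ac,\Hc,D)$ be a parallelized noncommutative manifold such that $\Ac$ has no
nontrivial central projection.
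\begin{itemize}
\item[{\rm a)}] The center of $\Ac$ is $C^\infty(Y)$ for a closed connected manifold $Y$.
\item[{\rm b)}] Modulo negligible derivations, the frame is a basis of sections of a
transitive Lie algebroid over $Y$.
\item[{\rm c)}] The isotropy Lie algebras $\kf_y$ of this algebroid are nilpotent. They
vanish if and only if $\Ac$ is a bundle of matrix algebras over $Y$.
\end{itemize}
In particular, if $\Ac$ has trivial center, then $X_1,\dots,X_n$ span a nilpotent Lie
algebra of dimension $n$ modulo negligible derivations.
\end{theorem}

\section{Isometries and curvature}

In \cite{CL} isometries are used to produce noncommutativity. Theorem~\ref{main} allows
one to go the other way. If $\kf\ne0$, the centers of the nilpotent Lie algebras $\kf_y$
form a nonzero subbundle. The algebroid $\af$ acts on it by brackets, and $\kf$ acts
trivially, so this action is a flat connection over $Y$. Its parallel sections commute
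with one another and with the whole frame. We call a local section of $\af$ which
commutes with the frame a \emph{local Killing field}. If $Y$ is simply connected, these
parallel sections extend globally, and give derivations $W$ for which $[D,W]$ is compact
relative to $D$.

To discuss curvature, let us call a parallelized noncommutative manifold a
\emph{Riemannian frame bundle} if the span of its frame is identified with
$\Rb^m\oplus\so(m)$, by $(v,a)\mapsto H_v+V_a$, in such a way that the $V_a$ generate an
action of $SO(m)$ and
\begin{equation}\label{cartan}
[V_a,V_b]=V_{[a,b]},\qquad[V_a,H_v]\simeq H_{av},\qquad[H_v,H_w]\simeq-V_{{\cal R}(v,w)},
\end{equation}
with ${\cal R}(v,w)\in Z\otimes\so(m)$. In view of Theorem~\ref{thsymbol}, the last
equation only expresses the vanishing of torsion, and it defines the curvature tensor
${\cal R}$. The underlying $m$-dimensional geometry has as its algebra the fixed point
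algebra $\Ac^{SO(m)}$.

Suppose that $\Ac^{SO(m)}$ has trivial center. Then $SO(m)$ acts transitively on $Y$, so
$\kf_y$ projects onto $\Rb^m$. If $V_a\in\kf_y$, its adjoint action induces the matrix
$a$ on this quotient. Being both nilpotent and skew-symmetric, $a$ is zero. Therefore
\[
\kf_y=\{H_v+V_{\nabla_v}\,;\,v\in\Rb^m\}
\]
for a linear map $\nabla:\Rb^m\to\so(m)$. The bracket of $\kf_y$ can be computed with
constant sections. Transported to $\Rb^m$ it satisfies, by (\ref{cartan}),
\begin{equation}
[v,w]=\nabla_vw-\nabla_wv,\qquad{\cal R}(v,w)(y)=[\nabla_v,\nabla_w]-\nabla_{[v,w]} .
\end{equation}
So $\nabla$ is the Levi-Civita connection, and ${\cal R}(y)$ the curvature, of a left
invariant metric on a nilpotent group. By \cite{Mi}, such a metric is either flat, or has
negative scalar curvature and Ricci curvatures of both signs.

Suppose instead that the center is arbitrary, and that ${\cal R}$ is the tensor of
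constant curvature $1$ or $-1$, with $m\ge2$. The frame then defines a transitive action
of $\so(m+1)$ or $\so(m,1)$ on $Y$, which preserves the measure $\tau$ and has isotropy
algebras $\kf_y$. A nilpotent subalgebra of $\so(m+1)$ is abelian. In the second case,
Borel's density theorem for subgroups of finite covolume \cite{B} shows that $\kf_y$ is
an ideal of $\so(m,1)$, and so it is zero. To summarize:

\begin{theorem}\label{thcurv}
Let $(\Ac,\Hc,D)$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[{\rm a)}] Either $\Ac$ is a bundle of matrix algebras, or there are nonzero local
Killing fields near every point of $Y$.
\item[{\rm b)}] If $\Ac$ is a Riemannian frame bundle and $\Ac^{SO(m)}$ has trivial
center, then its curvature tensor is that of a left invariant metric on a nilpotent Lie
group. It is flat if it is Einstein or has nonnegative scalar curvature.
\item[{\rm c)}] A Riemannian frame bundle of constant curvature $-1$ is a bundle of
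matrix algebras. For constant curvature $1$, the algebra $\kf_y$ lies in a Cartan
subalgebra of $\so(m+1)$.
\end{itemize}
\end{theorem}

\section{Final remarks}

\noindent{\it The toric examples}

\smallskip\noindent
If $\Tb^2$ acts effectively by isometries on a connected manifold $M$, it acts freely on
the frame bundle $FM$. For irrational $\theta$, the base of $(FM)_\theta$ is
$Y=FM/\Tb^2$, and $\kf_y$ is the Lie algebra of $\Tb^2$. For the sphere $S^4_\theta$ this
gives the flag manifold $Y=SO(5)/\Tb^2$. By Theorem~\ref{thcurv}~c), no round
four-dimensional geometry with a frame bundle has more noncommutative directions than
$S^4_\theta$.

\bigskip
\noindent{\it Nonabelian fibers}

\smallskip\noindent
The smooth algebra of a quantum Heisenberg manifold \cite{R} carries an action of the
Heisenberg group. As a representation it is the space of smooth functions on the
classical nilmanifold, so a) and b) of Lemma~\ref{axioms} hold for the three generators.
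The algebra is graded by the center of the group, with $C^\infty(\Tb^2)$ in degree zero.
In degree one it contains a finite family $x=a+ib$ with $|x|^2=|x^*|^2=1$. The pairs
$(a,b)$, together with pairs of functions on $\Tb^2$, provide the cycles of
Lemma~\ref{axioms}~c). For generic parameters the center is trivial, so that $Y$ is a
point and $\kf$ is the Heisenberg algebra.

\bigskip
\noindent{\it Scope of the results}

\smallskip\noindent
The existence of a trace preserving frame, or of a frame bundle, is a hypothesis of this
paper; we have not derived it from the axioms of a general real spectral triple. Also,
when $\kf\ne0$, Theorem~\ref{main} describes the base and the infinitesimal geometry of
the fibers, but it does not classify the fiber algebras up to isomorphism.

\end{document}
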